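# Two convex balls: a short proof that the Riemannian 1-center algorithm converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon and Nielsen proved that repeatedly stepping towards the farthest point of a set in a Riemannian manifold converges to the center of its smallest enclosing ball. We give a half-page proof of their theorem. It uses only the strict convexity of small balls, applied once to a ball around the center and once to a ball around a point ahead of the iterate. It needs no lower curvature bound and no square-summability of the steps, and it permits much longer steps. A separate short computation gives their rate inequality with explicit constants.

## 1. Introduction

### The algorithm

Let $M$ be a complete connected Riemannian manifold with distance $\rho$ and sectional curvature at most $\alpha^2$, where $\alpha>0$. Put
$$R_\alpha=\tfrac12\min\{\operatorname{inj}(M),\ \pi/\alpha\},$$
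and write $\bar B(p,R)$ for a closed ball. For a nonempty compact set $A\subset M$, let
$$H(x)=\max_{y\in A}\rho(x,y).$$
This function is continuous with compact sublevel sets, so it has a minimizer. A minimizer is called a *1-center* of $A$.

Given $x_0$ and step lengths $t_1,t_2,\ldots>0$, the *farthest-point iteration* is defined as follows. Choose $y_k\in A$ with $\rho(x_k,y_k)=H(x_k)$. Choose a unit-speed geodesic $\gamma_k:\mathbb R\to M$ with $\gamma_k(0)=x_k$ and $\gamma_k(H(x_k))=y_k$. Set
$$x_{k+1}=\gamma_k(t_{k+1}).$$
The choices are arbitrary, and a step may overshoot $y_k$.

### Known results

Bădoiu and Clarkson [3] introduced the method in Euclidean space. The Riemannian result is the following.

**Theorem A** (Arnaudon–Nielsen [2, Theorem 1]). *Suppose also that the sectional curvature is at least $-\beta^2$, with $\beta>0$. Let $A$ be the support of a probability measure, contained in a ball $B(o,R)$ with $R<R_\alpha$. Put $R_0=\frac12\min\{R_\alpha-R,\,R\}$. Assume that $x_0\in A$, that*
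$$t_k\le\min\Big\{\frac{R_0}{2},\ \frac2\beta\operatorname{arctanh}\Big(\tanh\frac{\beta R_0}{2}\,\cos(\alpha R)\,\tan\frac{\alpha R_0}{4}\Big)\Big\},\tag{1}$$
*and that $t_k\to0$, $\sum t_k=\infty$ and $\sum t_k^2<\infty$. Then $x_k$ converges to the unique 1-center $c$ of $A$.*

The proof in [2] starts from Afsari's results on the center [1] and has three parts.

- It proves a growth estimate $H(x)-H(c)\ge\tau\rho(x,c)^2$.
- It shows that the iterates enter $B(c,R_0)$ and stay there. This uses the Alexandrov and Toponogov theorems and the spherical and hyperbolic cosine laws.
- In that ball, it combines the growth estimate, convexity of the squared distance and an upper Hessian bound to obtain
$$\rho(x_{k+1},c)^2\le(1-\tau t_{k+1})\,\rho(x_k,c)^2+Ct_{k+1}^2\qquad(k\ge k_0).\tag{2}$$

Convergence, and the rates in [2, Proposition 1], follow from (2).

Later analyses cover hyperbolic space (Nielsen and Hadjeres [7]) and Hadamard spaces (Lewis, López-Acedo and Nicolae [6]; see also Criscitiello and Kim [4] for Hadamard manifolds).

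The simplest analysis we know is that of Goodwin and Lewis [5]. In Hadamard spaces they obtain a one-step estimate directly from the CAT(0) inequality. In CAT($\alpha^2$) spaces of diameter less than $\pi/(2\alpha)$, they use a proximal-point lemma of Ohta and Pálfia to bound the best objective value reached with a constant step parameter. Their results apply to nonsmooth spaces, which we do not treat, but they do not give Theorem A. That theorem concerns convergence of the iterates, allows overshooting, and allows the diameter of $A$ to approach $\pi/\alpha$. In that range the squared distances to points of $A$ need not be convex on the enclosing ball, and [5] relies on their convexity. To our knowledge, the original proof is the only earlier one that covers all of Theorem A.

### What is new

We give a much shorter proof of a stronger statement.

**Theorem 1.** *Let $c$ minimize $H$, and let $R>0$ satisfy $H(c)\le R<R_\alpha$. If $x_0\in\bar B(c,R)$ and*
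$$t_k\le R,\qquad t_k\to0,\qquad \sum t_k=\infty,$$
*then $x_k\to c$.*

**Theorem 1 implies Theorem A.** The support $A$ is closed and bounded, hence compact. Our $H$ equals the $L^\infty$ cost of [2] because $\rho(x,\cdot)$ is continuous. Every minimizer $c$ satisfies $H(c)\le H(o)\le R$, so $x_0\in A\subset\bar B(c,R)$. Condition (1) gives $t_k\le R/4$. Thus the sequence converges to every minimizer, which also proves that the minimizer is unique.

The idea is to replace the farthest point $y_k$ by the point $\gamma_k(R)$. The point $y_k$ may be too far away for convexity, or so near that the step overshoots it. The point $\gamma_k(R)$ has neither defect, and it still lies in $\bar B(c,R)$.

After this replacement, the proof needs no growth estimate, trigonometry, proximal lemma or recursion lemma. It does not split into a global and a local phase, and it does not distinguish signs of curvature. The only property of the center it uses is $H(c)\le H(x_k)$.

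Some ingredients have precedents. Step 2 below says that a certain angle is acute, and [2] estimates the same angle by spherical trigonometry. The ball around $\gamma_k(R)$ is a finite-radius analogue of the supporting horoballs of [6], and is related to the squared-distance minorants of [4]. Step 3 is the classical argument for subgradient methods with divergent step sums [9, Chapter 2].

Section 2 contains the whole proof. Section 3 adds an explicit form of (2) and shows that the step bound is sharp.

## 2. Proof of Theorem 1

Put $f_p=\frac12\rho(p,\cdot)^2$. When $\rho(x,p)<\operatorname{inj}(M)$, let $\log_xp$ be the initial velocity of the minimizing geodesic that runs from $x$ to $p$ in time one. At such points $f_p$ is smooth, and $\nabla f_p(x)=-\log_xp$.

We use one textbook fact, the quantitative form of Whitehead's theorem that small balls are convex [8, §6.4]. Its short proof is recalled in §3.1.

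> **Convexity of small balls.** Let $p\in M$ and $R<R_\alpha$. The minimizing geodesic between two points of $\bar B(p,R)$ is unique and lies in $\bar B(p,R)$. The Hessian of $f_p$ is positive definite on $\bar B(p,R)$.

Let $B=\bar B(c,R)$. Call a unit-speed geodesic $\gamma$ a *chord* if $\gamma([0,R])\subset B$. Its endpoints need not lie on the boundary of $B$.

**Step 1. Every $\gamma_k$ is a chord.**

Suppose that $x_k\in B$. Put $h=H(x_k)$ and let $s\in[0,R]$. If $s\le h$, then $\gamma_k(s)\in B$ by convexity, because $x_k,y_k\in B$. If $s>h$, then $\rho(c,y_k)\le H(c)\le h$ gives
$$\rho(c,\gamma_k(s))\le\rho(c,y_k)+(s-h)\le s\le R.$$
So $\gamma_k$ is a chord. Since $t_{k+1}\le R$, we get $x_{k+1}\in B$, and the claim follows by induction.

**Step 2. If a chord $\gamma$ starts at $x\ne c$, then $(f_c\circ\gamma)'(0)<0$.**

Let $z=\gamma(R)$, so that $\log_xz=R\gamma'(0)$ and $\rho(z,c)\le R=\rho(z,x)$. Both $x$ and $c$ lie in $\bar B(z,R)$, so $f_z$ is strictly convex along the minimizing geodesic from $x$ to $c$. Hence
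$$0\ \ge\ f_z(c)-f_z(x)\ >\ \langle\nabla f_z(x),\log_xc\rangle\ =\ -\langle\log_xz,\log_xc\rangle\ =\ R\,(f_c\circ\gamma)'(0).$$

**Step 3. Convergence.**

Fix $\varepsilon\in(0,R)$. Identify geodesics with their initial vectors. The chords with $\rho(c,\gamma(0))\ge\varepsilon$ form a closed subset $K$ of the unit tangent bundle over $B$, so $K$ is compact. The function $(\gamma,s)\mapsto(f_c\circ\gamma)'(s)$ is continuous on $K\times[0,R]$, and it is negative at $s=0$ by Step 2. It is therefore at most $-\eta$ on $K\times[0,\eta]$ for some $\eta\in(0,\varepsilon)$.

Choose $N$ so that $t_{k+1}\le\eta$ for all $k\ge N$. For these $k$, Step 1 gives
$$\rho(c,x_k)\ge\varepsilon\quad\Longrightarrow\quad f_c(x_{k+1})\le f_c(x_k)-\eta\,t_{k+1}.$$
Since $f_c\ge0$ and $\sum t_k=\infty$, some $k\ge N$ has $\rho(c,x_k)<\varepsilon$. From then on the distance to $c$ stays below $2\varepsilon$: a step from distance less than $\varepsilon$ adds less than $\varepsilon$, and any other step decreases the distance. As $\varepsilon$ was arbitrary, $x_k\to c$. ∎

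## 3. Complements

### 3.1 The convexity fact

We recall how the fact used above follows from the Hessian comparison theorem [8, §6.4]. Rescale so that $\alpha=1$, and write $r=\rho(p,\cdot)$. That theorem states that
$$\operatorname{Hess}r\ \ge\ \cot r\,\big(g-dr^2\big)\qquad\text{where }0<r<2R_\alpha,$$
with $g$ the metric tensor. Hence $\operatorname{Hess}f_p=dr^2+r\operatorname{Hess}r$ is positive definite for $0<r<R_\alpha$. At $p$ it equals $g$.

The theorem also gives $\operatorname{Hess}(\cos r)\le-(\cos r)\,g$ wherever $r<2R_\alpha$, including at $p$ by continuity. So along a unit-speed geodesic $\sigma$ in this region, $u(s)=\cos r(\sigma(s))$ satisfies $u''+u\le0$. For $|s|<\pi/2$ it follows that
$$u(s)/\cos s\ \text{ is a concave function of }\ \tan s.\tag{3}$$
Indeed, its derivative with respect to $\tan s$ is $u'\cos s+u\sin s$, whose derivative in $s$ is $(u''+u)\cos s\le0$.

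Two points of $\bar B(p,R)$ are at distance $2\ell\le2R<\operatorname{inj}(M)$, so they are joined by a unique minimizing geodesic $\sigma:[-\ell,\ell]\to M$. Along it, $r\le R+\ell<2R_\alpha$. By (3),
$$u(s)\ \ge\ \cos s\,\frac{\cos R}{\cos\ell}\ \ge\ \cos R.$$
Thus $\sigma$ lies in $\bar B(p,R)$.

### 3.2 An explicit rate

Step 1 and (3) give inequality (2) with an explicit $\tau$, with $C=1$, and from the first step on.

**Proposition 2.** *Let $c$, $R$ and $x_0$ be as in Theorem 1, and assume only that $t_k\le R$. Put $\mu=\alpha\cot(\alpha R)$. Then for every $k\ge0$,*
$$\rho(x_{k+1},c)^2\le(1-\mu t_{k+1})\,\rho(x_k,c)^2+t_{k+1}^2.$$

*Proof.* Rescale so that $\alpha=1$. Write $d=\rho(x_k,c)$, $d_+=\rho(x_{k+1},c)$ and $t=t_{k+1}$. By Step 1, $\gamma_k$ is a chord, so (3) applies on $[0,R]$ with $p=c$ and $\sigma=\gamma_k$. The function $u(s)/\cos s$ equals $\cos d$ at $s=0$ and is at least $1$ at $s=R$. Hence
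$$\frac{\cos d_+}{\cos t}\ \ge\ \cos d+(1-\cos d)\frac{\tan t}{\tan R}.$$
Define $\theta$ by $\cos\theta=\cot R\,\tan(d/2)$, which lies in $[0,1]$ because $d\le R$. The inequality becomes
$$\cos d_+\ \ge\ \cos d\cos t+\sin d\sin t\cos\theta.$$
So $d_+$ is at most the third side of the spherical triangle with sides $d,t$ and included angle $\theta$. The exponential map of the unit sphere is 1-Lipschitz, so this side is at most its Euclidean counterpart. Using $\tan(d/2)\ge d/2$, we obtain
$$d_+^2\ \le\ d^2+t^2-2dt\cos\theta\ \le\ (1-t\cot R)\,d^2+t^2.\qquad∎$$

For example, put $m=4/(\mu R)^2$ and take $t_{k+1}=2/(\mu(k+m))$. Since $\mu R\le1$, we have $m\ge4$ and $t_{k+1}\le R/2$. Then
$$\rho(x_k,c)^2\le\frac{4}{\mu^2(k+m)}\qquad\text{for all }k\ge0.$$
For $k=0$ this says $\rho(x_0,c)\le R$. The induction step follows from Proposition 2 and the inequality $\left(1-\frac2n\right)\frac1n+\frac1{n^2}\le\frac1{n+1}$, with $n=k+m$.

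### 3.3 Sharpness of the step conditions

Remark 2 of [2] suggests that the bound (1) would be difficult to enlarge. In Theorem 1 we may take $R$ arbitrarily close to $R_\alpha$, so (1) can be replaced by
$$\sup_k t_k<R_\alpha.$$

No larger threshold works in general. Take the unit sphere $S^2$, where $R_\alpha=\pi/2$, and label points of the equator by longitude. Given $T\in(\pi/2,\pi)$, choose $a\in(\pi-T,\pi/2)$. The set $A=\{-a,a\}$ has 1-center $0$.

Start at $x_0=a$, with $t_1=a$ and $t_2=T$. Then $x_1=0$, and $x_2=\pm T$ lies in the open equatorial arc of radius $a$ around the antipode $\pi$. From any point of this arc, the minimizing geodesic to a farthest point of $A$ runs along the equator through $\pi$. If all later steps are shorter than $a$, the iterates therefore never leave the arc, and they do not converge to $0$.

The other two step conditions cannot be dropped either. Convergence forces $t_k\to0$, because $\rho(x_{k-1},x_k)=t_k$ when $t_k\le R$. Convergence to $c$ fails if $\sum t_k<\rho(x_0,c)$.
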